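\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\e}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{\bf Positive solutions for $d$-coupled Schr\"odinger systems with critical exponent and arbitrary couplings in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the three-dimensional critical system
\[
-\Delta u_i+\lambda_iu_i=\sum_{j=1}^d\beta_{ij}|u_j|^3|u_i|u_i,\qquad i=1,\dots,d,
\]
without any restriction on the signs or sizes of the couplings. In a ball, we prove that there is a solution with all components positive for every $d$, every symmetric matrix $(\beta_{ij})$ with positive diagonal, and all $\lambda_i$ in the Br\'ezis--Nirenberg interval. The same holds for the Yamabe system on every closed three-manifold with positive Yamabe invariant; apart from the conformal sphere, we also show that the least energy of positive solutions is attained. The main step is a compactness theorem for solutions of bounded energy under a positive mass condition. It allows sign-changing nonlinearities and needs no classification of bubbles. For two symmetric, strongly competing components it also yields an unbounded sequence of positive solutions. The Dirichlet problem with arbitrary couplings in a general domain is left open.

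\medskip
\noindent{\bf 2020 Mathematics Subject Classification:} 35J50, 35B33, 35B44, 58J05.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a smooth bounded domain and let $d\ge2$. The standing waves of $d$ coupled quintic Schr\"odinger equations are described by
\begin{equation}\label{sys}
\begin{cases}
-\Delta u_i+\lambda_iu_i=\sum\limits_{j=1}^d\beta_{ij}|u_j|^3|u_i|u_i\quad\text{in }\Omega,\\
u_i\in H^1_0(\Omega),\quad i=1,\dots,d.
\end{cases}
\end{equation}
Our only assumption on the matrix is
\begin{equation}\label{beta}
\beta_{ii}>0,\qquad \beta_{ij}=\beta_{ji}\in\R .
\end{equation}
Components $i$ and $j$ cooperate if $\beta_{ij}>0$ and compete if $\beta_{ij}<0$. Every solution of a subsystem gives a solution of \eqref{sys} with some components equal to zero. The real question is whether there is a {\it positive solution}, that is, one with $u_i>0$ for all $i$.

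For one equation this is the problem of Br\'ezis and Nirenberg \cite{BN}. In a ball of radius $R$ it has a positive solution exactly when
\begin{equation}\label{range}
-\frac{\pi^2}{R^2}<\lambda_i<-\frac{\pi^2}{4R^2}.
\end{equation}
In a general domain, Druet \cite{Druet} showed that a minimizing solution exists exactly when the regular part of the Green function is positive somewhere on the diagonal.

For two equations, positive solutions of \eqref{sys} were found for large $\beta_{12}>0$ in \cite{Kim,YP} and for small $\beta_{12}>0$ in \cite{YZ}. For $d$ equations, Liu, You and Zou \cite{LYZ} obtained least energy positive solutions when all couplings are small and positive, and when all are nonpositive. Their paper is our starting point. A case with mixed signs is studied in \cite{LZ}, which we have not been able to consult. On closed three-manifolds, Clapp, Pistoia and Tavares \cite{CPT} solved the purely competitive Yamabe system. For critical systems in dimension $N\ge4$ see \cite{CZ,CS,TY,TYZ}, and for mixed couplings see also \cite{CP,SW,ST}. When $N=4$ some restriction on the couplings is necessary: with two components and equal frequencies, there is no positive solution if $\beta_{12}$ lies strictly between $\beta_{11}$ and $\beta_{22}$ (see \cite{CZ}).

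The usual method is to minimize the energy on a Nehari type set and to compare the minimum with the least energies of subsystems and limit systems. For a general matrix, the set defined by one constraint for each component need not be a manifold, and the solutions of the limit system in $\R^3$ are not classified. We follow a different route, which places no condition on the couplings.

\subsection{Main results}

\begin{theorem}\label{T-ball}
Let $\Omega\subset\R^3$ be a ball of radius $R$, and let \eqref{range} hold for all $i$. For every matrix satisfying \eqref{beta}, system \eqref{sys} has a positive radial solution. The least energy of positive radial solutions is attained.
\end{theorem}

Diagonal matrices show that the range \eqref{range} cannot be enlarged. On closed manifolds no symmetry is needed.

\begin{theorem}\label{T-Yamabe}
Let $(M,g)$ be a closed connected three-manifold with positive Yamabe invariant and scalar curvature $R_g$. For every matrix satisfying \eqref{beta}, the system
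\[
-\Delta_gu_i+\tfrac18R_gu_i=\sum_{j=1}^d\beta_{ij}|u_j|^3|u_i|u_i\quad\text{in }M,\qquad i=1,\dots,d,
\]
has a positive solution. If $(M,g)$ is not conformal to the round sphere, the least energy of all positive solutions is attained.
\end{theorem}

Both theorems follow from one statement. Let $(M,g)$ be a smooth compact connected three-manifold, whose boundary may be empty. Let $L_i=-\Delta+h_i$, with $h_i\in C^\infty(M)$, be coercive on $H^1_0(M)$. Let $G_i$ be its Dirichlet Green function, and write $|x-y|$ for the Riemannian distance. The {\it mass} of $L_i$ at an interior point is
\[
m_i(x)=\lim_{y\to x}\Big(G_i(x,y)-\frac1{4\pi|x-y|}\Big).
\]
Let $\Gamma$ be a compact group of isometries, possibly trivial, which preserves each $h_i$ and does not act transitively. We assume:
\begin{itemize}
\item[(H)] every point $x$ with finite $\Gamma$-orbit is interior, and $m_i(x)>0$ for all $i$.
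\end{itemize}
We consider the system
\begin{equation}\label{gen}
L_iu_i=\partial_iF(\bu),\qquad u_i\in H^1_0(M),\qquad i=1,\dots,d,
\end{equation}
where $\bu=(u_1,\dots,u_d)$ and
\begin{itemize}
\item[(F1)] $F\in C^2(\R^d)$ is homogeneous of degree $6$ and even in each variable;
\item[(F2)] $F>0$ at each vector of the standard basis of $\R^d$;
\item[(F3)] $\partial_i^2F(s)=0$ whenever $s_i=0$.
\end{itemize}
These conditions hold for $F=\frac16\sum_{i,j}\beta_{ij}|s_i|^3|s_j|^3$ under \eqref{beta}. They also allow the couplings $|s_i|^\alpha|s_j|^{6-\alpha}$, $2<\alpha<4$, of \cite{CPT}, with coefficients of either sign. Put
\[
\|u_i\|_i^2=\int_M(|\nabla u_i|^2+h_iu_i^2),\qquad \|\bu\|^2=\sum_{i=1}^d\|u_i\|_i^2 .
\]
The energy $J(\bu)=\frac12\|\bu\|^2-\int_MF(\bu)$ equals $\frac13\|\bu\|^2$ on solutions.

\begin{theorem}\label{T-gen}
Assume {\rm(H)} and {\rm(F1)--(F3)}. Then \eqref{gen} has a $\Gamma$-invariant positive solution, and $J$ attains its infimum on the set of such solutions.
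\end{theorem}

\begin{remark}
Condition (F3) cannot be omitted. Take $d=2$, $F=\frac16|s|^6$ and $h_1<h_2$. Testing each equation with the other component gives $\int_M(h_2-h_1)u_1u_2=0$, so there is no positive solution.
\end{remark}

As in Yamabe's method, we first lower the exponent. For $0\le\e\le1$ put $F_\e(s)=|s|^{-\e}F(s)$ and consider
\begin{equation}\label{sub}
L_iu_i=\partial_iF_\e(\bu),\qquad u_i\in H^1_0(M),\qquad i=1,\dots,d.
\end{equation}
For small $\e>0$ we solve \eqref{sub} by letting a gradient flow act on a simplex of test functions. The passage to the limit rests on the following theorem, in which $\e_n=0$ is allowed.

\begin{theorem}\label{T-comp}
Assume {\rm(H)}, {\rm(F1)} and {\rm(F3)}. Let $\e_n\to0$, and let $\bu^n$ be $\Gamma$-invariant positive solutions of \eqref{sub} with $\e=\e_n$ and $\sup_n\|\bu^n\|<\infty$. Then a subsequence converges in $C^2(M)$ to a positive solution of \eqref{gen}.
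\end{theorem}

The idea that a Pohozaev identity and positive mass exclude blow-up is due to Schoen \cite{Schoen}. See Li and Zhu \cite{LiZhu} for one equation in dimension three, and Druet and Hebey \cite{DH} for systems with the nonlinearity $|\bu|^{2^*-2}\bu$. In those settings the nonlinearity has a sign and the bubbles are explicit. Here neither is true, and bubbles of competing components may repel each other.

We therefore do not try to separate the bubbles. We treat a whole cluster as a point source with {\it charges} $\int\partial_iF_\e(\bu)$. The key estimate, Proposition \ref{P-charge}, says that each charge controls $\int|\partial_iF_\e(\bu)|$ up to a negligible error. This gives the correct sign to every term of the Pohozaev identity.

The energy bound in Theorem \ref{T-comp} is necessary. This is shown by the next result, a critical counterpart of a theorem of Dancer, Wei and Weth \cite{DWW} on the subcritical cubic system.

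\begin{theorem}\label{T-mult}
Assume {\rm(H)} and {\rm(F1)--(F3)}. Let $d=2$, $h_1=h_2$, $F(s_1,s_2)=F(s_2,s_1)$ and $F(1,1)\le0$. Then \eqref{gen} has $\Gamma$-invariant positive solutions of arbitrarily large energy.
\end{theorem}

This applies to the systems of Theorems \ref{T-ball} and \ref{T-Yamabe} when $d=2$, $\beta_{11}=\beta_{22}\le-\beta_{12}$ and, in the ball, $\lambda_1=\lambda_2$.

\begin{remark}
We do not prove Theorem \ref{T-ball} for a general bounded domain. The masses tend to $-\infty$ at the boundary, so (H) fails for the trivial group. Whether \eqref{sys} has a positive solution for all couplings in every domain remains open. For the same reason, the least energy in Theorem \ref{T-ball} is taken among radial solutions.
\end{remark}

\subsection{Structure of the paper}

Theorem \ref{T-comp} is proved in Section \ref{S2}. We locate the clusters in Subsection \ref{S21}, estimate their charges in Subsection \ref{S22}, and use the Pohozaev identity in Subsection \ref{S23}. Section \ref{S3} treats the subcritical system and contains the proofs of Theorems \ref{T-ball}--\ref{T-gen}. Theorem \ref{T-mult} is proved in Section \ref{S4}.

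\subsection{Further notations}

\begin{itemize}
\item $\HH$ is the Hilbert space of $\Gamma$-invariant elements of $H^1_0(M)^d$, with the norm $\|\cdot\|$.
\item $|\cdot|_p$ is the $L^p$ norm, $B(x,r)$ is a geodesic ball, and $t^\pm=\max\{\pm t,0\}$. For vectors, $\bv^+$ is taken componentwise.
\item $G_i[f]=\int_MG_i(\cdot,z)f(z)\,dz$. The kernel is symmetric and satisfies the standard bounds
\begin{equation}\label{green}
0\le G_i(y,z)\le\frac C{|y-z|},\qquad|\nabla_yG_i(y,z)|\le\frac C{|y-z|^2}.
\end{equation}
On compact subsets of the interior, $G_i(y,z)\ge c/|y-z|$. By Hadamard's parametrix \cite[\S17.4]{Ho}, near each interior point of the diagonal
\begin{equation}\label{had}
G_i(y,z)=\frac1{4\pi|y-z|}+H_i(y,z),\qquad H_i\text{ Lipschitz},\quad H_i(x,x)=m_i(x).
\end{equation}
\item $C$ and $c$ are positive constants that do not depend on $n$, $\e$, or the small parameter $\eta$ used below. Constants depending on $\eta$ are written $C_\eta$.
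\end{itemize}

\section{Compactness for arbitrary couplings}\label{S2}

\subsection{Preliminary results}\label{S21}

\begin{lemma}\label{L-F}
{\rm(i)} For $0\le\e\le1$ we have $F_\e\in C^2(\R^d)$ and
\begin{equation}\label{F-a}
|D^2F_\e(s)|\le C|s|^{4-\e},\qquad|\partial_iF_\e(s)|\le C|s|^{4-\e}|s_i|.
\end{equation}
{\rm(ii)} For each $\eta>0$ and all sufficiently small $\e\ge0$,
\begin{equation}\label{F-b}
|\partial_iF_\e(s)|\le\eta(1+|s|^4)|s_i|+C_\eta(1+|s|^3)s_i^2 .
\end{equation}
{\rm(iii)} Given $\Lambda,a>0$, there is $\delta>0$ such that, for all sufficiently small $\e\geq0$,
\[
\int_M|\partial_iF_\e(\bv^+)\,v_i|\le a\|v_i\|_i^2\qquad\text{if }\|\bv\|\le\Lambda\text{ and }\|v_i\|_i\le\delta .
\]
\end{lemma}

\begin{proof}
Part (i) follows from homogeneity and the fact that $\partial_iF_\e=0$ on $\{s_i=0\}$, by evenness. Let $|s|=1$. By (F3) and the continuity of $\partial_i^2F$, we have $|\partial_iF(s)|\le\frac\eta2|s_i|$ when $|s_i|$ is small. For the other values of $s_i$, we have $|\partial_iF(s)|\le C_\eta s_i^2$. Since $\partial_iF_\e=\partial_iF-\e s_iF$ on the unit sphere, (ii) follows by homogeneity. By (ii) and the H\"older and Sobolev inequalities, the integral in (iii) is at most $C(\Lambda)(\eta\|v_i\|_i^2+C_\eta\|v_i\|_i^3)$. Choose first $\eta$ and then $\delta$.
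\end{proof}

By \eqref{F-a}, the Br\'ezis--Kato lemma \cite[Appendix B]{Struwe} and Schauder theory, weak solutions of \eqref{sub} are in $C^2(M)$. By the strong maximum principle, a nonnegative component is either zero or positive in the interior.

For the rest of this section $\bu^n$ is as in Theorem \ref{T-comp}. We pass to subsequences freely and omit the index $n$. Put
\[
U=\sum_{i=1}^du_i,\qquad f_i=\partial_iF_\e(\bu),\qquad N=U^{2-\e/2}.
\]
Then $|\Delta U|\le C(1+N^2)U$ and $N^3\le1+U^6$. Seeking a contradiction, we suppose that
\begin{equation}\label{blow}
\max_MU\to\infty .
\end{equation}
We begin with the usual exhaustion of concentration points; compare \cite{DHR}.

\begin{lemma}\label{L-points}
There are a fixed integer $k\ge1$ and points $x_1,\dots,x_k$, depending on $n$, such that
\begin{equation}\label{weak}
\rho N\le C\quad\text{in }M,\qquad\text{where }\rho(y)=\min_a|y-x_a| .
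\end{equation}
Each $x_a$ is the centre of a ball $\omega_a$ with $\inf_{\omega_a}U\to\infty$ and $\int_{\omega_a}U^6\ge c$.
\end{lemma}

\begin{proof}
Let $x_1$ be a maximum point of $U$. Given $x_1,\dots,x_a$, let $\rho_a$ be the distance to these points. If $\max\rho_aN$ is bounded, stop. Otherwise we may assume that it tends to infinity, and we let $x_{a+1}$ be a maximum point of $\rho_aN$.

Every selected point $x$ satisfies $N(x)\to\infty$, and $N\le2N(x)$ on $B(x,1/N(x))$. The rescaled interior and boundary gradient estimates give $|\nabla U|\le CU(x)N(x)$ on the ball of half that radius. Hence, for a small fixed $c_0$,
\[
\tfrac14N(x_a)\le N\le2N(x_a)\quad\text{on }\omega_a:=B\big(x_a,c_0/N(x_a)\big).
\]
It follows that $\int_{\omega_a}N^3\ge c$, and so $\int_{\omega_a}U^6\ge c$. If $\omega_a$ met $\omega_b$ with $b<a$, then $N(x_a)\le8N(x_b)$, and therefore $|x_a-x_b|N(x_a)\le9c_0$. This contradicts the choice of $x_a$. So the balls are disjoint. Since $|U|_6\le C$, the process stops.
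\end{proof}

Let $S$ be the finite set of limits of the points $x_a$. For $\gamma\in\Gamma$ we have $N(\gamma x_a)\to\infty$, so $\rho(\gamma x_a)\to0$ by \eqref{weak}. Thus $S$ is $\Gamma$-invariant. By (H),
\begin{equation}\label{S}
S\text{ lies in the interior of }M,\qquad m_i>0\text{ on }S\text{ for all }i.
\end{equation}
By \eqref{weak} and elliptic estimates, $\bu\to\bu^0$ weakly in $\HH$ and locally uniformly in $M\setminus S$. The functions $f_i$ are bounded in $L^{6/5}$ and converge almost everywhere. Hence $\bu^0$ is a nonnegative weak solution of \eqref{gen} on all of $M$, and so it is of class $C^2$. Put $U^0=\sum_iu_i^0$.

We next define the length $q$ at which the tails of the bubbles fall to order one. For a single bubble of width $\mu$, it is comparable to $\sqrt\mu$.

\begin{lemma}\label{L-scale}
After discarding some of the points $x_a$ and redefining $\rho$ accordingly, there are a constant $\sigma\in(0,1)$, positive numbers $q\to0$ and $r=o(q)$, and a point $y_*$, such that
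\begin{itemize}
\item[\rm(a)] $|x_a-x_b|\ge4\sigma q$ for $a\ne b$;
\item[\rm(b)] $U\le C$ on $\{\rho\ge\sigma q/2\}$, and $U\le q^{-1/10}$ on $\{\rho\ge r\}$;
\item[\rm(c)] $\rho(y_*)\ge q$ and $U(y_*)\ge1+\max U^0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q$ be the maximum of $\rho$ on $\{U\ge1+\max U^0\}$, attained at $y_*$. Then $q>0$, and $q\to0$ by the convergence away from $S$.

Fix $t\in(0,1)$ and let $tq\le\rho(y)\le q$. Choose a geodesic from $y$ whose direction makes an angle at least $c(k)>0$ with the directions of all nearby $x_a$. It reaches $\{\rho>q\}$ within length $Cq$, and $\rho\ge ctq$ along the way. By \eqref{weak}, $|\Delta U|\le C\rho^{-2}U$. Harnack's inequality along this geodesic gives
\begin{equation}\label{harnack}
U\le C(t)\quad\text{on }\{\rho\ge tq\}\quad\text{for large }n.
\end{equation}
We may assume that all ratios $|x_a-x_b|/q$ converge in $[0,\infty]$. Keep one point from each class of points at mutual distance $o(q)$. This increases $\rho$ by at most $o(q)$, so (c) and \eqref{harnack} persist. Now (a) holds for some $\sigma$, and (b) follows from \eqref{harnack} if $r/q$ tends to zero slowly enough.
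\end{proof}

\subsection{Charge estimates}\label{S22}

Put $B_a=B(x_a,\sigma q)$ and $D_a=B(x_a,r)$, and define
\[
Q_i^a=\int_{D_a}f_i,\qquad P_i^a=\int_{D_a}|f_i| .
\]
Lemma \ref{L-scale} and interior gradient estimates give
\begin{equation}\label{ann}
|f_i|\le Cq^{-1/2},\quad|F_\e(\bu)|\le Cq^{-3/5}\quad\text{on }B_a\setminus D_a,\qquad
U+q|\nabla\bu|\le C\quad\text{on }\partial B_a .
\end{equation}

\begin{proposition}\label{P-charge}
For all $i$ and $a$,
\[
P_i^a\le Cq,\qquad Q_i^a\ge cP_i^a-o(q^2).
\]
\end{proposition}

\begin{proof}
Write $B=B_a$. Let $G_B$ be the Dirichlet Green operator of $-\Delta$ in $B$; its kernel is at most $C/|y-z|$. In $B$ we have
\[
-\Delta u_i=Vu_i,\qquad V=f_i/u_i-h_i,\qquad|V|\le C(1+U^4).
\]
Thus
\begin{equation}\label{rep}
u_i=G_B[Vu_i]+\bar u,
\end{equation}
where $\bar u$ is harmonic, and $0\le\bar u\le C$ by \eqref{ann}.

\medskip
\noindent{\bf Step 1.} There is a constant $A>0$ such that
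\begin{equation}\label{key}
\int_B|V|u_i\le A\int_BVu_i+C\int_B|V| .
\end{equation}

By the H\"older and Hardy inequalities, for every $y\in B$,
\[
\int_B\frac{U^4(z)}{|y-z|}\,dz\le|U|_6^3\Big(\int_B\frac{U^2(z)}{|y-z|^2}\,dz\Big)^{1/2}\le C\|\bu\|^4\le C .
\]
So $w=G_B[V^-]$ satisfies $0\le w\le C$. Let $\psi$ solve $\Delta\psi=V^-\psi$ in $B$ with $\psi=1$ on $\partial B$. Since $\Delta e^{-w}=e^{-w}(V^-+|\nabla w|^2)\ge V^-e^{-w}$, the maximum principle gives
\[
1\ge\psi\ge e^{-w}\ge c_1>0 .
\]
This is the classical lower bound for the gauge of a Schr\"odinger operator; see \cite{ChZh}.

We have $1-\psi=G_B[V^-\psi]$. The symmetry of $G_B$ and \eqref{rep} give
\[
\int_B(1-\psi)Vu_i=\int_BV^-\psi\,(u_i-\bar u).
\]
Therefore
\[
\int_BVu_i=\int_B\psi V^+u_i-\int_B\psi V^-\bar u\ge c_1\int_BV^+u_i-C\int_B|V| .
\]
Since $|V|=2V^+-V$, this proves \eqref{key} with $A=2/c_1-1$.

\medskip
\noindent{\bf Step 2.} We have
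\begin{equation}\label{rough}
\int_B|V|u_i\le Cq,\qquad\int_B(1+U^4)\le Cq^2,\qquad\int_B(1+U^3)\le Cq^{9/4}.
\end{equation}

By \eqref{ann}, $\int_BVu_i=-\int_{\partial B}\partial_\nu u_i=O(q)$. By H\"older's inequality, $\int_B|V|\le C|B|^{1/3}\le Cq$. So \eqref{key} gives the first bound, for every $i$.

The kernel $1/|y-z|$ maps $L^1$ boundedly into weak $L^3$. Using \eqref{rep}, $|B|\le Cq^3$ and $|U|_6\le C$, we obtain
\[
|\{y\in B:U(y)>t\}|\le C\min\{q^3t^{-3},\,t^{-6}\}\qquad\text{for all }t>0 .
\]
Multiply by $t^3$ and integrate over $t<1/q$ and $t>1/q$ separately. This gives the second bound. The third follows from the second by H\"older's inequality.

\medskip
\noindent{\bf Step 3.} We improve the estimate of $\int_B|V|$.

By the Cauchy--Schwarz inequality, $G_B[1+U^3]\le Cq^{1/2}$. Hence \eqref{rep} and \eqref{rough} give
\[
\int_B(1+U^3)u_i\le Cq^{1/2}\int_B|V|u_i+Cq^{9/4}.
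\]
Fix $\eta>0$. For large $n$, \eqref{F-b} gives $|V|\le C+\eta(1+U^4)+C_\eta(1+U^3)u_i$. Thus
\[
\int_B|V|\le C\eta q^2+C_\eta q^{9/4}+C_\eta q^{1/2}\int_B|V|u_i .
\]
Insert this in \eqref{key} and absorb the last term. Since $\eta$ is arbitrary,
\begin{equation}\label{fine}
\int_B|V|u_i\le2A\int_BVu_i+o(q^2).
\end{equation}
Finally, $Vu_i=f_i-h_iu_i$. By \eqref{rough}, $\int_Bu_i=O(q^{9/4})$, and by \eqref{ann}, $\int_{B\setminus D_a}|f_i|=O(q^{5/2})$. So the two integrals in \eqref{fine} are $P_i^a+o(q^2)$ and $Q_i^a+o(q^2)$. The proposition follows from \eqref{rough} and \eqref{fine}.
\end{proof}

Green's formula gives the decomposition
\begin{equation}\label{split}
u_i=\sum_av_i^a+e_i,\qquad v_i^a=G_i[f_i1_{D_a}],\qquad e_i=G_i[f_i1_{\{\rho\ge r\}}].
\end{equation}

\begin{lemma}\label{L-outer}
We have $e_i\to u_i^0$ in $C^1(M)$. If $u_i^0\equiv0$, then $|e_i|_\infty=o(q)$. Moreover, after relabelling the points,
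\begin{equation}\label{big}
\sum_{i=1}^dQ_i^1\ge cq .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{green} and \eqref{ann}, the annuli $B_a\setminus D_a$ contribute $O(q^{3/2})$ to $e_i$ and $O(q^{1/2})$ to $\nabla e_i$. Let $E=M\setminus\bigcup_aB_a$. The functions $f_i1_E$ are bounded and converge almost everywhere, hence in $L^4$, to $\partial_iF(\bu^0)$. By \eqref{green}, $e_i\to G_i[\partial_iF(\bu^0)]=u_i^0$ in $C^1$.

Suppose that $u_i^0\equiv0$, so that $t=|e_i|_\infty\to0$. On $E$ we have $U\le C$ and $q/\rho\le C$. Also $u_i\le t+Cq/\rho$ there, by \eqref{split} and Proposition \ref{P-charge}. So \eqref{F-b} gives
\[
|f_i|\le C\eta\,(t+q/\rho)+C_\eta\big(t^2+(q/\rho)^{3/2}\big)\quad\text{on }E .
\]
The functions $G_i[\rho^{-3/2}]$ are uniformly bounded. Hence
\[
t\le C\eta\,(t+q)+C_\eta(t^2+q^{3/2}).
\]
For small $\eta$ this gives $\limsup t/q\le C\eta$. Thus $t=o(q)$.

Finally, evaluate \eqref{split} at the point $y_*$ of Lemma \ref{L-scale} and sum over $i$:
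\[
1+\max U^0\le U(y_*)\le\frac Cq\sum_{i,a}P_i^a+\max U^0+o(1).
\]
So $\sum_iP_i^a\ge cq$ for some $a$, say $a=1$. Proposition \ref{P-charge} gives \eqref{big}.
\end{proof}

\subsection{Proof of Theorem \ref{T-comp}}\label{S23}

Write $D=D_1$ and $\bar x=\lim x_1\in S$. On $D$ define
\[
X(y)=\tfrac12\nabla|y-x_1|^2,\qquad Zu=X\cdot\nabla u+\tfrac12u .
\]
Then $|X|\le r$ and $\nabla X=\mathrm{Id}+O(r^2)$. We estimate the Pohozaev integral
\[
\mathcal P=\sum_{i=1}^d\int_Df_i\,Zu_i
\]
from above and from below.

\begin{lemma}\label{L-upper}
$\mathcal P\le o(q^2)$.
\end{lemma}

\begin{proof}
Euler's identity gives $\sum_if_iu_i=(6-\e)F_\e(\bu)$. Integrating by parts, and using \eqref{ann} and $\int_M|F_\e(\bu)|\le C$, we get
\[
\mathcal P=r\int_{\partial D}F_\e(\bu)+\int_D\Big(3-\Div X-\frac\e2\Big)F_\e(\bu)
=-\frac\e2\int_DF_\e(\bu)+O(r^3q^{-3/5}+r^2).
\]
The error is $o(q^2)$, so it suffices to show that $\int_DF_\e(\bu)>0$. Multiply the equations by $u_i$ and integrate over $B_1$. By \eqref{ann},
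\[
(6-\e)\int_DF_\e(\bu)=\sum_i\int_{B_1}f_iu_i+o(1)=\int_{B_1}|\nabla\bu|^2+o(1).
\]
The ball $\omega_1$ of Lemma \ref{L-points} does not meet $\partial B_1$, where $U\le C$. Hence $\int_{B_1}U^6\ge c$. The Sobolev inequality for $(U-\max_{\partial B_1}U)^+$ gives $\int_{B_1}|\nabla\bu|^2\ge c$.
\end{proof}

\begin{lemma}\label{L-lower}
$\mathcal P\ge\frac12\sum_im_i(\bar x)(Q_i^1)^2-o(q^2)$.
\end{lemma}

\begin{proof}
Fix $i$ and insert \eqref{split} in $\int_Df_iZu_i$.

\medskip
\noindent{\bf Step 1: the cluster itself.} By the symmetry of $G_i$,
\[
\int_Df_i\,Zv_i^1=\frac12\iint_{D\times D}(Z_y+Z_z)G_i(y,z)\,f_i(y)f_i(z)\,dy\,dz .
\]
Let $\tau$ be the unit tangent of the geodesic from $y$ to $z$, which lies in $D$. By the first variation of length,
\[
\big(X(y)\cdot\nabla_y+X(z)\cdot\nabla_z\big)|y-z|=\int_0^{|y-z|}\langle\nabla_\tau X,\tau\rangle\,ds=|y-z|\,(1+O(r^2)).
\]
So \eqref{had} gives, uniformly on $D\times D$,
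\[
(Z_y+Z_z)G_i(y,z)=m_i(\bar x)+o(1)+\frac{O(r^2)}{|y-z|}.
\]
By the Hardy--Littlewood--Sobolev inequality, the last term contributes at most $Cr^2|f_i|_{6/5}^2=o(q^2)$. Since $P_i^1\le Cq$,
\[
\int_Df_i\,Zv_i^1=\tfrac12m_i(\bar x)(Q_i^1)^2+o(q^2).
\]

\noindent{\bf Step 2: the other clusters.} Let $a\ne1$ and $\ell=|x_1-x_a|\ge4\sigma q$. Then $c/\ell\le G_i(x_1,x_a)\le C/\ell$ and $r/\ell\to0$. For $y\in D$ and $z\in D_a$, \eqref{green} gives
\[
Z_yG_i(y,z)=\tfrac12G_i(x_1,x_a)+O(r/\ell^2)=\tfrac12G_i(x_1,x_a)(1+o(1)).
\]
By Proposition \ref{P-charge}, $Q_i^1Q_i^a\ge c^2P_i^1P_i^a-o(q^3)$. Therefore
\[
\int_Df_i\,Zv_i^a=\tfrac12G_i(x_1,x_a)\big(Q_i^1Q_i^a+o(1)P_i^1P_i^a\big)\ge-o(q^2).
\]

\noindent{\bf Step 3: the remainder.} If $u_i^0\equiv0$, Lemma \ref{L-outer} gives $Ze_i=o(q)$ on $D$. Then $\int_Df_iZe_i=o(q^2)$. Otherwise $u_i^0(\bar x)>0$, and $Ze_i=\frac12u_i^0(\bar x)+o(1)$ on $D$. In this case Proposition \ref{P-charge} gives
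\[
\int_Df_i\,Ze_i=\tfrac12u_i^0(\bar x)Q_i^1+o(1)P_i^1\ge-o(q^2).
\]
Adding these estimates proves the lemma.
\end{proof}

\begin{proof}[\bf Conclusion of the proof of Theorem \ref{T-comp}]
Lemmas \ref{L-upper} and \ref{L-lower} give $\sum_im_i(\bar x)(Q_i^1)^2\le o(q^2)$. This contradicts \eqref{S} and \eqref{big}. So \eqref{blow} holds along no subsequence, and $\bu^n$ is bounded in $L^\infty$. By elliptic estimates, a subsequence converges in $C^2(M)$ to a nonnegative solution of \eqref{gen}.

Since $\|u_i^n\|_i^2=\int_M\partial_iF_{\e_n}(\bu^n)u_i^n$, Lemma \ref{L-F}(iii) with $a=\frac12$ gives $\|u_i^n\|_i>\delta$ for large $n$. Hence every component of the limit is nonzero, and therefore positive.
\end{proof}

\section{Least energy positive solutions for arbitrary couplings}\label{S3}

\subsection{The subcritical system}

Let $\Sigma$ be the unit sphere of $\HH$ and put
\[
\Phi_\e(\bv)=\int_MF_\e(\bv^+).
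\]
Recall that $\partial_iF_\e$ vanishes on $\{s_i=0\}$. Hence $\Phi_\e$ is of class $C^1$, with $(\nabla\Phi_\e(\bv))_i=L_i^{-1}\partial_iF_\e(\bv^+)$. By \eqref{F-a}, $\Phi_\e$ and $\nabla\Phi_\e$ are bounded and Lipschitz on bounded sets, uniformly in $\e$. They converge pointwise to $\Phi_0$ and $\nabla\Phi_0$ as $\e\to0$.

By Euler's identity, the gradient of $\Phi_\e$ on $\Sigma$ is
\[
W_\e(\bv)=\nabla\Phi_\e(\bv)-(6-\e)\Phi_\e(\bv)\,\bv .
\]
It generates a global flow $\phi_t$ on $\Sigma$, along which $\frac d{dt}\Phi_\e=\|W_\e\|^2$.

\begin{lemma}\label{L-flow}
Let $a>0$.
\begin{itemize}
\item[\rm(i)] Let $\bv\in\Sigma$ satisfy $W_\e(\bv)=0$, $\Phi_\e(\bv)\ge a$ and $v_i\ne0$ for all $i$. Then a multiple of $\bv$ is a positive solution of \eqref{sub}, of norm at most $\max\{1,(5a)^{-1/3}\}$.
\item[\rm(ii)] Let $\e>0$ be fixed. Every sequence in $\Sigma$ with $\Phi_\e\ge a$ and $W_\e\to0$ has a convergent subsequence.
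\item[\rm(iii)] There is $\delta\in(0,d^{-1/2})$ such that the following holds for all small $\e$. If $\bv\in\Sigma$, $\Phi_\e(\bv)\ge a$ and $\|v_i\|_i<\delta$, then $\|(\phi_t\bv)_i\|_i$ is nonincreasing for $t\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) With $\kappa=(6-\e)\Phi_\e(\bv)\ge5a$, we have $\kappa L_iv_i=\partial_iF_\e(\bv^+)$. Testing with $v_i^-$ gives $v_i\ge0$. Then $\kappa^{-1/(4-\e)}\bv$ is the required solution.

(ii) For $\e>0$ the map $\nabla\Phi_\e$ is compact, and $\bv=(\nabla\Phi_\e(\bv)-W_\e(\bv))/\kappa$ with $5a\le\kappa\le C$.

(iii) Take $\delta<d^{-1/2}$ as in Lemma \ref{L-F}(iii), with $\Lambda=1$. Along the trajectory $\bv(t)$ we have $\Phi_\e\ge a$. As long as $\|v_i\|_i\le\delta$,
\[
\frac12\frac d{dt}\|v_i\|_i^2=\int_M\partial_iF_\e(\bv^+)v_i-(6-\e)\Phi_\e(\bv)\|v_i\|_i^2\le-4a\|v_i\|_i^2 .\qedhere
\]
\end{proof}

By (iii), a component that has become small stays small. Invariant sets of a flow are a familiar tool for such systems; see for instance \cite{LW}. Here we combine them with a degree argument on a simplex.

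\begin{proposition}\label{P-sub}
There is $\Lambda>0$ such that, for every small $\e>0$, system \eqref{sub} has a positive solution $\bu\in\HH$ with $\|\bu\|\le\Lambda$.
\end{proposition}

\begin{proof}
Choose $\Gamma$-invariant Lipschitz functions $\varphi_1,\dots,\varphi_d\ge0$ with disjoint supports in the interior and $\|\varphi_i\|_i=1$. Since $\Gamma$ is not transitive, suitable functions of the distance to an interior orbit will do. On the simplex $\mathcal T=\{\theta\in[0,1]^d:\sum_i\theta_i=1\}$ define
\[
\xi(\theta)=(\sqrt{\theta_1}\,\varphi_1,\dots,\sqrt{\theta_d}\,\varphi_d)\in\Sigma .
\]
The values of $\xi(\theta)$ lie on the coordinate axes. By (F2),
\[
\Phi_\e(\xi(\theta))\ge c\sum_i\theta_i^{3-\e/2}\int_M\varphi_i^{6-\e}\ge a>0,
\]
where $a$ does not depend on $\theta$ or $\e$. Let $\delta$ and $\e>0$ be as in Lemma \ref{L-flow}(iii).

For $T>0$ consider the continuous map
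\[
\mathcal T\to\mathcal T,\qquad\theta\mapsto\big(\|(\phi_T\xi(\theta))_i\|_i^2\big)_{i=1}^d .
\]
By Lemma \ref{L-flow}(iii), it maps each face $\{\theta_i=0\}$ into itself. So does its linear homotopy to the identity. Hence it has degree one and takes the value $(1/d,\dots,1/d)$ at some $\theta_T$.

By Lemma \ref{L-flow}(iii) again, all components of $\phi_t\xi(\theta_T)$ have norm at least $\delta$ for $0\le t\le T$. Moreover,
\[
\int_0^T\|W_\e(\phi_t\xi(\theta_T))\|^2\,dt\le\sup_\Sigma\Phi_\e\le C .
\]
So there is $\bv^T\in\Sigma$ with $\Phi_\e(\bv^T)\ge a$, $\min_i\|v_i^T\|_i\ge\delta$ and $\|W_\e(\bv^T)\|^2\le C/T$. Let $T\to\infty$ and apply parts (ii) and (i) of Lemma \ref{L-flow}.
\end{proof}

\subsection{Proof of Theorems \ref{T-ball}--\ref{T-gen}}

\begin{proof}[\bf Conclusion of the proof of Theorem \ref{T-gen}]
Apply Theorem \ref{T-comp} to the solutions of Proposition \ref{P-sub} as $\e\to0$. This gives a $\Gamma$-invariant positive solution of \eqref{gen}. Since $J=\frac13\|\cdot\|^2$ on solutions, a minimizing sequence of such solutions is bounded. Theorem \ref{T-comp} with $\e_n=0$ shows that the infimum is attained.
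\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T-ball}]
Take $M=\overline\Omega$, centred at $0$, and $\Gamma=O(3)$. Only the centre has a finite orbit. Put $k_i=\sqrt{-\lambda_i}$, so that $\pi/2<k_iR<\pi$. Then $-\Delta+\lambda_i$ is coercive, and
\[
G_i(0,y)=\frac{\sin k_i(R-|y|)}{4\pi|y|\sin k_iR},\qquad m_i(0)=-\frac{k_i\cot k_iR}{4\pi}>0 .
\]
Thus (H) holds and Theorem \ref{T-gen} applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T-Yamabe}]
The conformal Laplacian $-\Delta_g+\frac18R_g$ is coercive. If $(M,g)$ is not conformal to the round sphere, its mass is positive at every point, by the positive mass theorem of Schoen and Yau \cite{SY} (see also \cite{LP}). So (H) holds with the trivial group.

In the remaining case we may take the round metric on $\mathbb S^3\subset\mathbb C^2$, because the system is conformally covariant. The circle action $z\mapsto e^{it}z$ is not transitive and has no finite orbit, so (H) holds for this group. In both cases Theorem \ref{T-gen} applies.
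\end{proof}

\section{Multiplicity for the strongly competitive case}\label{S4}

We now assume the hypotheses of Theorem \ref{T-mult}. The use of the involution $\iota(v_1,v_2)=(v_2,v_1)$ comes from \cite{DWW}. The passage from subcritical problems to critical multiplicity through compactness follows the strategy of Devillanova and Solimini \cite{DS}.

The flow $\phi_t$ commutes with $\iota$. For a closed $\iota$-invariant set $A\subset\Sigma$, its genus $\operatorname{gen}A$ is the least $m$ for which there is a continuous $\chi:A\to\R^m\setminus\{0\}$ with $\chi\circ\iota=-\chi$. The genus is subadditive and does not decrease under equivariant maps. A compact invariant set without fixed points has finite genus, and has a neighbourhood of the same genus. The proofs are those for the antipodal map \cite[Chapter II.5]{Struwe}.

Suppose, for a contradiction, that the set of positive solutions of \eqref{gen} in $\HH$ is bounded. By Theorems \ref{T-gen} and \ref{T-comp}, it is nonempty and compact. So is its radial projection $\mathcal K\subset\Sigma$. Since $\|\bu\|^2=6\int_MF(\bu)$ on solutions, we have $\Phi_0\ge2b$ on $\mathcal K$ for some $b>0$. As $F(1,1)\le0$, the set $\mathcal K$ contains no fixed point of $\iota$. Put
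\[
\mathcal K_r=\{\bv\in\Sigma:\dist(\bv,\mathcal K)\le r\}.
\]

\begin{lemma}\label{L-shell}
There are $r,\alpha>0$ such that $\operatorname{gen}\mathcal K_{2r}<\infty$ and, for all small $\e$,
\[
\|W_\e\|\ge\alpha\quad\text{on }\mathcal K_{2r}\setminus\mathcal K_r .
\]
\end{lemma}

\begin{proof}
For small $r$ the set $\mathcal K_{2r}$ has finite genus, its elements have nonzero components, and $\Phi_\e\ge b$ on it for small $\e$. If no $\alpha$ exists, there are $\e_n\to0$ and $\bv^n\in\mathcal K_{2r}\setminus\mathcal K_r$ with $W_{\e_n}(\bv^n)\to0$. Along a subsequence $\bv^n\rightharpoonup\bv$, and $\limsup\|\bv^n-\bv\|\le4r$ because $\mathcal K$ is compact. Testing $W_{\e_n}(\bv^n)$ with $\bv^n-\bv$ gives
\[
5b\|\bv^n-\bv\|^2\le C\int_M(1+|\bv|^5+|\bv^n-\bv|^5)|\bv^n-\bv|+o(1)\le C\|\bv^n-\bv\|^6+o(1),
\]
where $C$ does not depend on $r$. Choose $r$ so that $C(4r)^4<5b$. Then $\bv^n\to\bv$ and $W_0(\bv)=0$. By Lemma \ref{L-flow}(i), $\bv\in\mathcal K$. This contradicts $\dist(\bv^n,\mathcal K)>r$.
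\end{proof}

\begin{proof}[\bf Conclusion of the proof of Theorem \ref{T-mult}]
Fix an integer $k$. Let $Y$ be the unit sphere, for the norm $\|\cdot\|_1$, of a $k$-dimensional space of $\Gamma$-invariant functions in $H^1_0(M)$. The map $w\mapsto(w^+,w^-)$ sends $Y$ continuously onto a compact set $A\subset\Sigma$, and carries the antipodal map to $\iota$. By the Borsuk--Ulam theorem, $\operatorname{gen}A\ge k$. By (F2), there is $a>0$ such that $\Phi_\e\ge a$ on $A$ for all $\e$.

Fix $\e>0$ so small that Lemmas \ref{L-flow}(iii) and \ref{L-shell} apply. By Lemma \ref{L-flow}(i) and Theorem \ref{T-comp}, we may also assume that every zero of $W_\e$ with $\Phi_\e\ge a$ and nonzero components lies in $\mathcal K_{r/2}$.

\medskip
\noindent{\bf Step 1.} Let $O_i$ be the set of $\bv\in A$ such that $\|(\phi_t\bv)_i\|_i<\delta$ for some $t\ge0$. Put $A_0=A\setminus(O_1\cup O_2)$. We claim that $\operatorname{gen}A_0\ge k-1$.

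The sets $O_1$ and $O_2$ are open in $A$ and are exchanged by $\iota$. They are disjoint, by Lemma \ref{L-flow}(iii) and the inequality $2\delta^2<1$. So a compact invariant subset of $O_1\cup O_2$ has genus at most one. The set $A$ is covered by such a subset and a neighbourhood of $A_0$ with the same genus as $A_0$. The claim follows by subadditivity.

\medskip
\noindent{\bf Step 2.} We bound $\operatorname{gen}A_0$ independently of $k$.

Along a trajectory from $A_0$ we have $\int_0^\infty\|W_\e\|^2dt<\infty$, and both components have norm at least $\delta$. By Lemma \ref{L-flow}(ii) and the choice of $\e$, the trajectory visits $\mathcal K_r$ at arbitrarily large times. By Lemma \ref{L-shell}, $\Phi_\e$ increases by at least $\alpha r$ when the distance to $\mathcal K$ falls from $2r$ to $r$.

Given a compact invariant set $A_j$ of points lying on such trajectories, let
\[
A_j'=\{\bv\in A_j:\dist(\bv,\mathcal K)\ge2r\}.
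\]
By compactness and the monotonicity of $\Phi_\e$ along the flow, there is $T_j$ such that $\Phi_\e\circ\phi_{T_j}\ge\Phi_\e+\alpha r/2$ on $A_j'$. Put $A_{j+1}=\phi_{T_j}(A_j')$. By induction, $\Phi_\e\ge j\alpha r/2$ on $A_j$. Also
\[
\operatorname{gen}A_j\le\operatorname{gen}A_j'+\operatorname{gen}\mathcal K_{2r}\le\operatorname{gen}A_{j+1}+\operatorname{gen}\mathcal K_{2r}.
\]
Since $\Phi_\e\le C$ on $\Sigma$, the set $A_{j_0}$ is empty for some $j_0$ independent of $k$ and $\e$. Therefore
\[
k-1\le\operatorname{gen}A_0\le j_0\operatorname{gen}\mathcal K_{2r}.
\]
This is false for large $k$, and the theorem follows.
\end{proof}

\end{document}
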